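\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{On the linear spans of Pauly's cubics and quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pauly constructed a family of quartics through a canonical curve, as tangent
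cones of $2\theta$-divisors, together with a family of polar cubics. Each
family cuts out the curve as a set. We study their linear spans. For every
nonhyperelliptic curve of genus $g\geq 4$ the cubics span all cubics through
the curve. For a general curve of genus $g\geq 8$ we describe the span of the
quartics by a Wronskian condition, and we compute its dimension for $g\leq 15$
and for $g\geq 379$. In the latter range it is defined by one linear
differential equation along the curve.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex curve of genus $g\geq4$ which is not hyperelliptic.
We put $V=H^0(C,\omega)$, identify $C$ with its canonical model in
$|\omega|^*=\PP V^*$, and write $I=\bigoplus I(n)\subset\sym V$ for its ideal.
By the theorem of Noether, Enriques and Petri (\cite{acgh} Chapter III), $I$ is
generated by $I(2)$ and $I(3)$, and cubics are needed only for trigonal curves
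and plane quintics.

\bigskip

Singular points of theta divisors provide elements of $I$. M.~Green
\cite{green} proved that the tangent cones at the double points of $\Theta$
span $I(2)$, and G.~Kempf and F.-O.~Schreyer \cite{ks} studied the cubic
osculating cones at these points. C.~Pauly \cite{p} turned to rank $2$ bundles.
A general $3$-dimensional subspace $W\subset V$ defines a bundle $E_W$ and a
$2\theta$-divisor,
$$E_W^*=\ker(W\otimes\cO_C\to\omega),\qquad
D(E_W)=\{\xi\in JC \mid h^0(E_W\otimes\xi)>0\}.$$
The tangent cone to $D(E_W)$ at the origin is a quartic $F_W\in I(4)$. For $x$
in the annihilator $W^\perp\subset V^*$, the polar $\partial_xF_W$ lies in
$I(3)$. Let
$$F_3\subset I(3),\qquad F_4\subset I(4)$$
be the vector spaces spanned by these cubics and quartics. Theorem 6.1 of
\cite{p} says that $|F_3|$ and $|F_4|$ both have base locus $C$. For the
quartics this goes back to G.~Welters \cite{welt}, who answered a question of
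B.~van Geemen and G.~van der Geer \cite{vgvg}. Section 7.1 of \cite{p} asks for
the dimensions of the two systems and lists $\dim|F_4|$ for general curves of
genus $g\leq7$.

\bigskip

To state our results, let $\Phi(a,b)=ab'-a'b$ be the Gaussian map
$\Lambda^2V\to H^0(\omega^3)$. We define two maps to $H^0(\omega^3)\otimes V$,
on $\Lambda^3V$ and on $I(4)$, by
\begin{align*}
\rho(a\wedge b\wedge c)&=\Phi(a,b)\otimes c+\Phi(b,c)\otimes a+\Phi(c,a)\otimes b,\\
dF&=\textstyle\sum_i(\partial F/\partial v_i)_{|C}\otimes v_i ,
\end{align*}
where $(v_i)$ is a basis of $V$.

\bigskip

{\bf (1)} For every nonhyperelliptic curve of genus $g\geq4$ we have
$$F_3=I(3)$$
(Theorem \ref{cubics}). This is the cubic analogue of Green's theorem. The
polars generate $I$ in all degrees $\geq3$, and
$\dim|F_3|=\binom{g+2}{3}-5g+4$.

\bigskip

{\bf (2)} For a general curve of genus $g\geq8$ we have
$$F_4=\{F\in I(4)\mid dF\in\im\rho\}$$
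(Theorem \ref{quartics}). In particular every quartic singular along $C$
belongs to $F_4$.

\bigskip

{\bf (3)} For a general curve of genus $g\geq379$, the space $F_4$ consists of
the $F\in I(4)$ which satisfy
\begin{equation}\label{ode}
\tilde F(\gamma,\gamma,\gamma',\gamma'')=0 .
\end{equation}
Here $\tilde F$ is the symmetric multilinear form of $F$, and $\gamma$ is a
local parametrization of $C$ by a basis of $V$. In this range $F_4$ has
codimension $13(g-1)$ in $I(4)$. For $8\leq g\leq15$ we obtain the following
values (Theorem \ref{dims}).
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
g&8&9&10&11&12&13&14&15\\ \hline
\dim|F_4|&168&290&465&705&1023&1433&1950&2590\\ \hline
\end{array}
$$

For $16\leq g\leq378$, statement (2) reduces the dimension of $|F_4|$ to the
rank of $\rho$, which we have not determined (section 6).

\bigskip

Several ingredients come from earlier work. The use of Petri's quadrics in
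section 2 is an idea of Pauly and E.~Previato \cite{pp}. The space $\Lambda^3V$
already appears in \cite{vgi} and \cite{pp}, in connection with the gradients
of $2\theta$-functions along $C-C$. In section 4 we follow J.~Wahl's method of
descent from a scroll to a pentagonal curve \cite{w97}. Complete intersections
and nodal curves were used to study $\Phi$ in \cite{w90} and \cite{chm}
respectively, and in section 5 we adapt both techniques to $\rho$.

\section{Quadrics attached to $3$-planes}

In this section we show that $F_4$ contains the span $I(2)^2$ of the products
of two elements of $I(2)$, and that $F_3$ contains all their polars.

\subsection{Known properties of $F_W$}

For $W\in\mathrm{Gr}(3,V)$ we call $\PP W^\perp$ the {\em vertex}. Let
$I_W=I(2)\cap W\cdot V$ be the space of quadrics through $C$ and the vertex.
The kernel of $W\otimes V\to H^0(\omega^2)$ has dimension $3+\dim I_W$. Let
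$\B$ be the locus of nets with a base point, which has codimension $2$. Let
$\D\supset\B$ be the hypersurface where $I_W\neq0$. For $W\notin\B$ we have
$h^0(E_W)=3+\dim I_W$. The hypersurface $F_W$ is defined, and varies
algebraically with $W$, whenever $W\notin\B$ and $\dim I_W\leq1$.

\begin{thm}[\cite{p} Propositions 2.2, 4.7 and 4.3]\label{known}
\begin{enumerate}
\item If $W\notin\B$ and $I_W=\CC Q$ is a line, then $F_W=Q^2$.
\item If $W\notin\D$, the map $x\mapsto\partial_xF_W$ is an isomorphism from
$W^\perp$ onto the space $L_W$ of cubics in $I(3)$ singular along the vertex.
\item If $W$ is general, then $F_W$ is smooth at every $p\in C$. Its tangent
hyperplane at $p$ is spanned by the vertex and the tangent line to $C$.
\end{enumerate}
\end{thm}

Let $\Q\subset I(2)$ be the closure of the union of those $I_W$ which are
one-dimensional.

\begin{lem}\label{limit}
If $Q\in\Q$, then $Q^2\in F_4$, and $Q\,\partial_xQ\in F_3$ for every
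$x\in V^*$.
\end{lem}

\begin{proof}
We may assume that $I_W=\CC Q\neq0$ for some $W$. Then $W$ is a limit of points
$W'\in\D\setminus\B$ with $\dim I_{W'}=1$. Theorem \ref{known}(1) and
continuity give $Q^2\in F_4$, and $Q\,\partial_xQ\in F_3$ for $x\in W^\perp$.

Now move the vertex in an irreducible component of the variety of
$\PP^{g-4}$'s contained in $Q$. For a general member we still have
$I_W=\CC Q$. Since $Q$ is an irreducible quadric, the members of any component
sweep out $Q$. Hence the vectors $x$ so obtained span $V^*$.
\end{proof}

\subsection{Squares of quadrics}

The next statement underlies \cite{p} Proposition 2.3, and for nontrigonal
curves it is essentially contained in \cite{pp} section 5. We need it for all
curves, so we give a proof.

\begin{prop}\label{squares}
The squares of the elements of $\Q$ span $I(2)^2$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\sym^4V$ be their span. Take general points
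$p_1,\dots,p_{g-2}$ and the pencil
$U=\langle u,v\rangle=H^0(\omega(-\sum p_i))$. Choose $x_i\in V$ with
$x_i(p_j)=\delta_{ij}$. By the base-point-free pencil trick, $U\cdot V$ maps
isomorphically onto $H^0(\omega^2(-\sum p_i))$. So $I(2)$ has Petri's basis
$(f_{ij})_{i<j}$, where $f_{ij}=f_{ji}\equiv x_ix_j$ modulo $U\cdot V$.

Let $\xi=\sum c_ix_i\neq0$ and $W=U+\CC\xi$. Then $I_W$ has as a basis the
quadrics $Q_j=\sum_{i\neq j}c_if_{ij}$ for which $c_j=0$. Taking exactly one
coefficient equal to zero, we get
\begin{equation}\label{star}
\langle f_{ij}\mid i\neq j\rangle\subset\Q\qquad\text{for each }j .
\end{equation}
Hence $f_{ij}f_{kj}\in\Sigma$, which proves the proposition for $g\leq5$. For
$g\geq6$ we distinguish three cases.

\medskip

{\em (a) $I$ is generated by quadrics.} As the points are general, the
property that $f_{ij}$ is singular at $p_k$ does not depend on the distinct
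indices $i,j,k$. If it held, the differentials of the quadrics at $p_k$ would
span at most $g-3$ dimensions of the conormal space, which has dimension $g-2$.
So it does not hold.

Take $c_3=c_4=0$ and the other $c_i$ general. Write
$Q_3=\xi x_3+uA_3+vB_3$. This quadric is smooth at $p_4$, so after
interchanging $u$ and $v$ if necessary we have $B_3(p_4)\neq0$. Let $s_4\neq0$
and $\xi'=s_3x_3+s_4x_4$, and write
$$Q=s_3Q_3+s_4Q_4=\xi\xi'+uA+vB=(\xi-tB)\xi'+uA+(v+t\xi')B .$$
Thus $Q\in I_{W_t}$ for $W_t=\langle u,\,v+t\xi',\,\xi-tB\rangle$. Suppose that
$\dim I_{W_t}$ kept its initial value $2$ for small $t$. Then the relation
$\xi x_3+uA_3+vB_3=0$ in $H^0(\omega^2)$ would extend to
$$(\xi-tB)\,x_3(t)+u\,A_3(t)+(v+t\xi')\,B_3(t)=0 .$$
Differentiating at $t=0$ and evaluating at $p_4$ gives $s_4B_3(p_4)=0$, a
contradiction. Hence $I_{W_t}=\CC Q$ for general $t$, and $Q\in\Q$.

The coefficient of $c_1c_2s_3s_4$ in $Q^2$ shows that
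$f_{13}f_{24}+f_{14}f_{23}\in\Sigma$. By symmetry, the sum of any two of
$f_{ij}f_{kl}$, $f_{ik}f_{jl}$, $f_{il}f_{jk}$ lies in $\Sigma$ for distinct
$i,j,k,l$. Therefore each of the three does.

\medskip

{\em (b) $C$ is trigonal.} Let $L$ be the $g^1_3$, with sections $s_1,s_2$, and
let $T=H^0(\omega L^{-1})$. For $t,t'\in T$ put
$[t,t']=(s_1t)(s_2t')-(s_2t)(s_1t')\in I(2)$. Let $(t_i)$ be the basis of $T$
dual to the points $p_i$. Evaluating polar forms at the pairs $(p_k,p_l)$ shows
that $[t_i,t_j]$ is a nonzero multiple of $f_{ij}$. So $[t,t_j]\in\Q$ for all
$t$, by \eqref{star}. As the points vary, $t_j$ becomes a general element of
$T$, so all $[t,t']$ lie in $\Q$. The squares of the decomposable bivectors
span a complement of $\Lambda^4T$ in $\sym^2\Lambda^2T$. By the Pl\"ucker
relations $\Lambda^4T$ maps to zero in $\sym^4V$. Hence $\Sigma=I(2)^2$.

\medskip

{\em (c) $C$ is a plane quintic.} Then $I(2)$ is the space of quadrics through
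the Veronese surface. As an $SL_3$-module it is a space of ternary quadratic
forms, and $\Q$ is invariant. By \eqref{star}, $\Q$ contains a form of rank
$\geq2$, hence the whole discriminant cubic. No quadric contains this cubic, so
the squares of elements of $\Q$ span $\sym^2I(2)$.
\end{proof}

Together with Lemma \ref{limit} this gives, for every curve $C$,
\begin{equation}\label{incl}
I(2)^2\subset F_4,\qquad \partial_x\big(I(2)^2\big)\subset F_3
\quad\text{for all }x\in V^* .
\end{equation}

\section{The linear system $|F_3|$}

Let $g\geq5$ and let $X$ be the scheme defined by $I(2)$. Either $X=C$, or $X$
is a smooth surface of minimal degree whose ideal is generated by $I(2)$. In
the second case $X$ is a scroll or the Veronese surface.

\begin{lem}\label{polars}
If $g\geq5$, the cubics $Q\,\partial_xQ$, with $Q\in I(2)$ and $x\in V^*$, span
$V\cdot I(2)$.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form on $\sym^3V$ which kills these cubics. Define
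$u:I(2)\to V^*$ by $\langle u(Q),a\rangle=\lambda(Qa)$. We must show that
$u=0$. Regard a quadric as a symmetric map $V^*\to V$, $x\mapsto Q[x]$. The
hypothesis reads $Q[u(Q)]=0$, and polarizing gives
\begin{equation}\label{skew}
Q'[u(Q)]=-Q[u(Q')]\qquad\text{for all }Q,Q'\in I(2).
\end{equation}
Pairing with $u(Q)$ shows that $Q'$ vanishes at $u(Q)$. Hence
$\PP(\im u)\subset X$. Since $X$ contains no plane, $\rk u\leq2$.

Suppose that $y=u(Q)\neq0$. By \eqref{skew} the differentials at $y$ of all
quadrics in $I(2)$ lie in $Q[\im u]$. This space has dimension at most $1$,
because $Q[y]=0$. But these differentials span the conormal space of $X$ at
$y$, which has dimension at least $2$. This is a contradiction.
\end{proof}

\begin{thm}\label{cubics}
For every nonhyperelliptic curve of genus $g\geq4$ we have $F_3=I(3)$.
\end{thm}

\begin{proof}
Let $g\geq5$. By \eqref{incl} and Lemma \ref{polars},
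$V\cdot I(2)\subset F_3$. If $X=C$ we are done.

Otherwise $V\cdot I(2)=I_X(3)$. For general $W$, the coordinate ring of $X$ is
a free $\sym W$-module with basis $1,x_1,\dots,x_{g-3}$, where the $x_i$ span a
complement of $W$ in $V$. So $I_X(3)$ has codimension
$10+6(g-3)-5(g-1)=g-3$ in $I(3)$. A cubic singular along the vertex lies in
$\sym^3W\oplus\bigoplus_i x_i\sym^2W$, and therefore $L_W\cap I_X(3)=0$. By
Theorem \ref{known}(2), $L_W$ is a subspace of $F_3$ of dimension $g-3$. Hence
$F_3=I(3)$.

\medskip

Let $g=4$ and $I=(q,f)$. For $x$ with $q(x)\neq0$, let $\ell_x\in V$ be the
differential of $f/q$ at $x$. The cubic $f-q\ell_x$ is singular at $x$, so it
belongs to $F_3$ by Theorem \ref{known}(2). If these cubics do not span $I(3)$,
there is a nonzero $y\in V^*$ such that $\ell_x(y)$ is a constant $c$. This
means that $q\,\partial_yf-f\,\partial_yq=cq^2$. Then $q$ divides
$f\,\partial_yq$, so $\partial_yq=0$ and $\partial_yf=cq$. Evaluating at $y$
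gives $q(y)=f(y)=0$. Thus $q$ is singular at a point of $C$, which contradicts
the smoothness of $C$.
\end{proof}

\section{The linear system $|F_4|$}

In this section we describe $F_4$ through the image and the kernel of $d$.

\subsection{The differentials of the quartics $F_W$}

\begin{prop}\label{diff}
For every nonhyperelliptic curve we have $d(F_4)=\im\rho$.
\end{prop}

\begin{proof}
Let $W=\langle a,b,c\rangle$ be general, so that no tangent line of $C$ meets
the vertex. Regard $\rho(a\wedge b\wedge c)$ as a section of
$\omega^3\otimes V$. Its value at $p$ is a nonzero element of $W$ vanishing
twice at $p$. By Theorem \ref{known}(3) the same holds for $dF_W$, and such an
element is unique up to a scalar. The ratio of the two sections is thus a
nowhere vanishing regular function on $C$, that is, a nonzero constant. As $W$
varies in a dense open set, the $F_W$ span $F_4$ and the trivectors
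$a\wedge b\wedge c$ span $\Lambda^3V$.
\end{proof}

\subsection{Quartics singular along $C$}

\begin{prop}\label{sing}
For a general curve of genus $g\geq8$, every quartic singular along $C$ belongs
to $I(2)^2$, and
$$\dim I(2)^2=\binom{g+3}{4}-(g-1)(5g-9).$$
\end{prop}

\begin{proof}
The quartics singular along $C$ form the space $\ker d=H^0(\I_C^2(4))$. For a
general curve $H^1(\I_C^2(4))=0$ (\cite{w97} Corollary 5.7). Since $N_C^*(2)$
is globally generated, $H^1(N_C^*(4))=0$, and Riemann-Roch gives
$h^0(N_C^*(4))=(g-1)(5g-16)$. As $\dim I(4)=\binom{g+3}4-7(g-1)$, the space
$\ker d$ has the stated dimension. The equality $I(2)^2=\ker d$ is an open
condition, so it suffices to check it for one curve of each genus.

\medskip

{\em The curve.} Put $m=g-6$. Choose integers $e_1\geq\dots\geq e_4$ with sum
$m+2$, and $a_1\geq\dots\geq a_5$ with sum $2m$, such that $e_1-e_4\leq1$ and
$a_1-a_5\leq1$. Put $b_i=m-a_i$. Then $e_i,b_i\geq1$ and $a_i\geq0$, and
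$a_i\geq1$ if $g\geq9$. Let $X\subset\PP^{g-1}$ now be the smooth scroll of
type $(e_1,\dots,e_4)$, with projection $\pi$ to $\PP^1$, hyperplane class $H$
and ruling $R$. Take a general skew-symmetric $5\times5$ matrix whose $(i,j)$
entry is a section of $H-c_{ij}R$, where $c_{ij}=m-a_i-a_j$. Let $C$ be defined
by its five Pfaffians.

The system $|H-c_{ij}R|$ is base-point-free if $c_{ij}\leq e_4$. For $m=5u+v$
and $v=0,1,2,3,4$, the largest value $c_{45}$ equals $u,u+1,u+1,u+1,u+2$
respectively, while $e_4=u+\lfloor(u+v+2)/4\rfloor$. So all the systems are
free unless $g=10$ or $15$. In these two cases only the $(4,5)$ entry has base
points, and they form a surface or a curve respectively. Rank $\leq2$ is still
a condition of codimension $3$ on matrices whose $(4,5)$ entry is zero, so $C$
avoids this base locus. By Bertini's theorem $C$ is smooth of codimension $3$.
Its ideal sheaf $\J\subset\cO_X$ has the resolution (see \cite{s} section 6)
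\begin{equation}\label{pf}
0\lra\F_2\lra\F_1\lra\F_0\lra\J\lra0,
\end{equation}
$$\F_0=\bigoplus\cO(-2H+a_iR),\quad \F_1=\bigoplus\cO(-3H+b_iR),\quad
\F_2=\cO(-5H+mR).$$
Since $K_X=-4H+mR$, it follows that $C$ is connected and is a canonical curve
of genus $g$.

We shall use that the following bundles have no cohomology for any $j$, because
they have none on the fibres of $\pi$:
$$\cO(-H+jR),\quad\cO(-2H+jR),\quad\Omega_\pi(\pm H+jR),\quad
\Omega^2_\pi(2H+jR).$$
Let $F$ be a quartic singular along $C$. We modify $F$ by elements of $I(2)^2$
in three steps.

\medskip

{\em Step 1.} The square of a Pfaffian ideal has the resolution \cite{bs}
$$0\lra\Lambda^2\F_1\lra(\F_0\otimes\F_1)/\F_2\lra\sym^2\F_0\lra\J^2\lra0 .$$
After twisting by $4H$ the first two terms have no cohomology. Since
$a_i\geq0$, the space $H^0(\J^2(4H))$ is therefore spanned by products of two
sections of $\J(2H)$. These sections lift to $I(2)$. So we may assume that $F$
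vanishes on $X$. Its class $\bar F$ in $H^0(N_X^*(4H))$ then vanishes on $C$.

\medskip

{\em Step 2.} Let $T=H^0(\cO(H-R))$ and
$M=\ker(T\otimes\cO_X\to\cO(H-R))$. The scroll is the rank one locus of the
$2\times(g-4)$ matrix of linear forms given by $H^0(\cO(R))\otimes T\to V$.
Hence $I_X(2)=\Lambda^2T$ and $N_X^*=M(-H-R)$, and there are exact sequences
\begin{gather}
0\lra\Lambda^2M\lra I_X(2)\otimes\cO_X\lra N_X^*(2H)\lra0,\label{kos}\\
0\lra\cO(-R)^{g-8}\lra M\lra\Omega_\pi(H-R)\lra0 .\label{ext}
\end{gather}
From \eqref{ext} and the bounds on $a_i$ and $b_i$ we get
$$H^1\big(M((b_i-1)R)\big)=0,\quad H^2\big(M(-2H+(m-1)R)\big)=0,\quad
H^1\big(\Lambda^2M(a_iR)\big)=0 .$$
Tensor \eqref{pf} with $N_X^*(4H)$. The first two vanishings show that
$\bar F=\sum q_in_i$, where the $q_i$ are the Pfaffians and
$n_i\in H^0(N_X^*(2H+a_iR))$. By \eqref{kos} and the third vanishing, $n_i$
comes from $I_X(2)\otimes H^0(\cO(a_iR))$. Thus $\bar F$ is the class of an
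element of $I_X(2)\cdot I(2)$, and we may assume that $F\in H^0(\I_X^2(4))$.

\medskip

{\em Step 3.} All powers of the ideal of a rational normal scroll have a linear
resolution \cite{bcv}. So $I_X^2$ is $4$-regular, and hence saturated in degree
$4$. Therefore $F\in I_X(2)^2$.
\end{proof}

Combining \eqref{incl} with Propositions \ref{diff} and \ref{sing}, we obtain
the following description.

\begin{thm}\label{quartics}
For a general curve of genus $g\geq8$ we have $F_4=d^{-1}(\im\rho)$, and
$$\dim F_4=\binom{g+3}{4}-(g-1)(5g-9)+\rk\rho .$$
\end{thm}

\begin{rem}
Theorems 1.1--1.3 of \cite{pp} (arXiv version) would imply that, for any
nontrigonal curve, the quartic tangent cones of all $2\theta$-divisors span a
space of dimension $\dim I(2)^2+\binom g3$. By Proposition \ref{sing} this
number exceeds $\dim I(4)$ for a general curve of genus $g\geq29$. So these
three statements cannot all hold in large genus. We do not use them.
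\end{rem}

\section{The rank of $\rho$}

We regard tensors in $V^{\otimes3}$ as sections on $C^3$, and we write $\Alt$
for the signed sum over the six permutations. Then
$$\rho(\tau)(x,z)=\partial_y\tau(x,y,z)_{|y=x}.$$
We put
$$\nu(g)=\binom g3-(g-1)(5g-29),\qquad\kappa(g)=\binom{g-4}2-(5g-13).$$

\subsection{A differential equation}

The sections $\rho(\tau)$ and $dF$ of $\omega^3\boxtimes\omega$ vanish twice
along the diagonal $\Delta\subset C\times C$. For any such section $s$, write
in a local coordinate
$$s(x,x+t)=s_2(x)t^2+s_3(x)t^3+\cdots,\qquad \vartheta(s)=s_2'-3s_3 .$$
Under a change of coordinate $\phi$, the coefficient $s_2$ becomes
$\phi'^6s_2$, and $s_3$ becomes $\phi'^7s_3+2\phi'^5\phi''s_2$. Hence
$s_2\in H^0(\omega^6)$ and $\vartheta(s)\in H^0(\omega^7)$.

\begin{prop}\label{upper}
For any nonhyperelliptic curve, all elements of $F_4$ satisfy \eqref{ode}. For
a general curve of genus $g\geq18$, equation \eqref{ode} defines a subspace of
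codimension $13(g-1)$ in $I(4)$.
\end{prop}

\begin{proof}
For $s=\rho(\tau)$ we have $s_2=\frac12\tau(\gamma,\gamma',\gamma'')$ and
$s_3=\frac16\tau(\gamma,\gamma',\gamma''')$, so $\vartheta(s)=0$. For $s=dF$ we
have $s(x,z)=4\tilde F(\gamma(x),\gamma(x),\gamma(x),\gamma(z))$, so
$\vartheta(s)=6\tilde F(\gamma,\gamma,\gamma',\gamma'')$. The first assertion
now follows from Proposition \ref{diff}.

Let $F=PQ$, with $P\in\sym^2V$ and $Q\in I(2)$. Put
$\psi=\tilde Q(\gamma,\gamma'')\in H^0(\omega^4)$. Differentiating
$\tilde Q(\gamma,\gamma)=0$ gives $\tilde Q(\gamma,\gamma''')=\frac32\psi'$,
and hence
$$\vartheta(dF)=P'\psi-\tfrac12P\psi',$$
where $P$ is restricted to $C$. The map $Q\mapsto\psi$ is the second Gaussian
map, which is onto for a general curve of genus $g\geq18$ \cite{ccm}. On the
kernel of the multiplication
$H^0(\omega^2)\otimes H^0(\omega^4)\to H^0(\omega^6)$, the expression above is
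a nonzero multiple of the Gaussian map of $(\omega^2,\omega^4)$. The Gaussian
map of two line bundles is onto when both degrees are $\geq2g+2$ and their sum
is $\geq6g+3$ \cite{bel}. So $\vartheta\circ d$ maps $I(4)$ onto
$H^0(\omega^7)$, which has dimension $13(g-1)$.
\end{proof}

\subsection{Complete intersections}

In this subsection $C=\{f_1=f_2=0\}\subset\PP^3$ is a smooth complete
intersection of degrees $d_1=7$ and $d_2=n\geq9$. We have $\omega=\cO_C(k)$
with $k=n+3$, and the genus is
$$h=h(n)=1+\tfrac72n(n+3).$$
Let $S_m$ be the space of forms of degree $m$ on $\PP^3$. It maps onto
$H^0(\cO_C(m))$, and $H^1(\cO_C(m))=0$ for $m>k$. A {\em minor} is a form
$\mu(x,z)=u(x)v(z)-v(x)u(z)$ with $u,v\in S_1$. Let $J\subset H^0(\cO_C(k+2))$
be the span of the Wronskians $\Phi(u,v)=uv'-u'v$ for $u,v\in S_1$.

\begin{lem}\label{mult}
Let $\F$ be a vector bundle on $C$ with $H^1(\F(5-k))=0$. Then
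$J\otimes H^0(\F)\to H^0(\F(k+2))$ is onto.
\end{lem}

\begin{proof}
Consider the surjections
$\Lambda^2S_1\otimes\cO_C\to\Omega_{\PP^3}(2)_{|C}\to\cO_C(k+2)$. The kernel of
the first is a quotient of $\cO_C(-1)^4$. The kernel of the second is
$\bigoplus\cO_C(2-d_i)$. All these twists are $\geq2-n=5-k$, so both kernels
have vanishing $H^1$ after tensoring with $\F$.
\end{proof}

Let $\cP\subset V\otimes\cO_C$ be the bundle with fibre $H^0(\omega(-4x))$ at
$x$. Thus $H^0(\cP(m))=H^0\big((\cO_C(m)\boxtimes\omega)(-4\Delta)\big)$.

\begin{lem}\label{jets}
We have $H^1(\cP(m))=0$ for $m>k$. The space $H^0(\cP(2k-2))$ is spanned by the
products $(\mu_1\mu_2\mu_3\mu_4)(x,z)\,e(x)\,c(z)$, where the $\mu_i$ are
minors, $e\in S_{2k-6}$ and $c\in S_{k-4}$.
\end{lem}

\begin{proof}
For $l\geq j$, let $\M^j_l$ be the bundle on $\PP^3$ whose fibre at $x$
consists of the forms of degree $l$ with multiplicity $\geq j$ at $x$. Taking
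partial derivatives of order $j-1$ gives
\begin{equation}\label{jet}
0\lra\M_l^j\lra S_l\otimes\cO\lra S_{j-1}\otimes\cO(l-j+1)\lra0 .
\end{equation}
By Pieri's formula, $S_m\otimes S_l$ is the sum of the distinct irreducible
modules generated by $\mu^i\,u(x)^{m-i}u(z)^{l-i}$ for $0\leq i\leq\min(m,l)$.
The $i$-th generator vanishes to order exactly $i$ along the diagonal. So
$H^0(\M^j_l(m))$ is the sum of the modules with $i\geq j$, and it is spanned by
multiples of products of $j$ minors. Pieri's formula for
$S_{j-1}\otimes S_{m+l-j+1}$ then shows that \eqref{jet} is exact on global
sections after twisting by $m\geq j-1$.

This has two consequences. First, restricting \eqref{jet} to $C$ gives
\begin{equation}\label{van}
H^1(\M^j_l(m)_{|C})=0\qquad\text{for }m>k,\ j\leq4 .
\end{equation}
Second, tensoring \eqref{jet} with the ideal sheaf of $C$ gives
$H^1(\M^4_k\otimes\I_C(m))=0$ for $m\geq n+3$, because the ideal is
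$(f_1,f_2)$. For such $m$, sections of $\M^4_k(m)_{|C}$ lift to $\PP^3$.

At a point $x\in C$, the forms $f_1,f_2$ are part of a system of local
coordinates. Suppose that $G\in S_k$ vanishes on $C$ to order $4$ at $x$. Then
$G$ has the same $3$-jet as some $a_1f_1+a_2f_2$, and only the $2$-jets of the
$a_i$ matter. As $k-d_i\geq3$, we can take $a_i\in S_{k-d_i}$. Hence
$\M^4_{k|C}\to\cP$ is onto, and \eqref{van} gives the first assertion.

Let $\G$ be the kernel of this surjection. Since $k<d_1+d_2$, its fibre at $x$
consists of the pairs $(a_1,a_2)\in S_{k-d_1}\oplus S_{k-d_2}$ whose $2$-jet is
$b\cdot(f_2,-f_1)$ for some $1$-jet $b$ of $\cO(-4)$. The bundle of $1$-jets of
$\cO(-4)$ is $\cO(-5)^4$. So we have
$$0\lra\big(\M^3_{k-d_1}\oplus\M^3_{k-d_2}\big)_{|C}\lra\G\lra\cO_C(-5)^4\lra0 .$$
By \eqref{van} and $2k-7>k$, we get $H^1(\G(2k-2))=0$. Therefore
$H^0(\PP^3,\M^4_k(2k-2))$ maps onto $H^0(\cP(2k-2))$.
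\end{proof}

\begin{prop}\label{ci}
The complete intersection $C$ has the following properties.
\begin{enumerate}
\item $\dim\ker\rho\leq\nu(h)$.
\item For general $p,q$ and $D=2p+2q$, the kernel of $\Phi$ on
$\Lambda^2H^0(\omega(-D))$ has dimension $\kappa(h)$.
\item For $r<7(n+2)$ general pairs $(p_i,q_i)$, the map $\ker\rho\to V^r$,
$\tau\mapsto(\tau(p_i,q_i,\cdot))_i$, has rank at least $r(h-6)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mu_0$ be the minor of $u,v$. For $e_1,e_2\in S_{k-3}$ and
$c\in S_{k-4}$ consider
$$\sigma=\mu_0(x,y)\,(\mu_1\mu_2)(x,z)\,(\mu_3\mu_4)(y,z)\,e_1(x)e_2(y)c(z).$$
It vanishes twice along $x=z$ and along $y=z$. So only two terms of
$\Alt\sigma$ contribute to its image under $\rho$, and
$$\rho(\Alt\sigma)=2\,\Phi(u,v)(x)\,(\mu_1\mu_2\mu_3\mu_4)(x,z)\,(e_1e_2)(x)\,c(z).$$
By Lemmas \ref{jets} and \ref{mult} these elements span $H^0(\cP(3k))$. This is
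the subspace of $H^0(\omega^3)\otimes V$ on which the coefficients of order
$\leq3$ along $\Delta$ vanish. These coefficients lie successively in
$H^0(\omega^4),\dots,H^0(\omega^7)$, so its dimension is at least
$5h(h-1)-40(h-1)$.

Next let $\tau=cu^2\wedge cuv\wedge cv^2$ with $c\in S_{k-2}$. The coefficient
$s_2$ of $\rho(\tau)$ is $c^3\Phi(u,v)^3$. The cubes $c^3$ span $S_{3k-6}$. The
cubes $\Phi(u,v)^3$ span $J^3$, because the Wronskians satisfy the Pl\"ucker
relation. Applying Lemma \ref{mult} three times, we see that these coefficients
span $H^0(\omega^6)$, which has dimension $11(h-1)$. Altogether
$\rk\rho\geq(h-1)(5h-29)$.

\medskip

(2) For $s,t\in H^0(\cO_C(k-1)(-D))$ and $u,v\in S_1$ we have
$$\Phi(us,vt)-\Phi(vs,ut)=2\,\Phi(u,v)\,st .$$
The scheme $D$ spans $\PP^3$ and is cut out by quadrics. So
$B=H^0(\cO_C(2)(-D))$ is base-point-free. Two applications of the
base-point-free pencil trick give
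$H^0(\cO_C(2k-2)(-2D))=B\cdot B\cdot S_{2k-6}$. This space is thus spanned by
the products $st$. By Lemma \ref{mult}, $\Phi$ maps $\Lambda^2H^0(\omega(-D))$
onto $H^0(\omega^3(-2D))$, which has dimension $5h-13$.

\medskip

(3) Since $n\geq9$, we have
$$h^0(\cO_C(k-4))=\tfrac12(7n^2-35n+70)\geq14n+26\geq2r .$$
So the $2r$ points impose independent conditions on $S_{k-4}$. Fix $i$. Choose
$a\in S_{k-4}$ vanishing at all of them except $p_i$, and $b\in S_{k-4}$
vanishing at all of them except $q_i$. For $c\in S_{k-4}$ with
$c(p_i)=c(q_i)=0$ put
$$\sigma=\mu_0(x,y)^2\,(\mu_1\mu_2)(x,z)\,(\mu_3\mu_4)(y,z)\,a(x)b(y)c(z),$$
where $\mu_0(p_i,q_i)\neq0$. This vanishes twice along all three diagonals, so
$\tau=\Alt\sigma$ lies in $\ker\rho$. We have $\tau(p_j,q_j,\cdot)=0$ for
$j\neq i$. Moreover $\tau(p_i,q_i,\cdot)=\sigma(p_i,q_i,\cdot)$, which is a
nonzero multiple of $\ell_1\ell_2\ell_3\ell_4c$. Here $\ell_1,\ell_2$ are
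arbitrary linear forms vanishing at $p_i$, and $\ell_3,\ell_4$ are arbitrary
linear forms vanishing at $q_i$.

Take $p_i,q_i$ as coordinate points. As $k\geq6$, every monomial of degree $k$
which is triple at both points is such a product. Finally, the forms triple at
both points map onto $H^0(\omega(-3p_i-3q_i))$. Indeed, any lift of a section
can be corrected by some $a_1f_1+a_2f_2$, because forms of degree $k-d_j\geq3$
have arbitrary $1$-jets at two points. Since
$h^0(\omega(-3p_i-3q_i))\geq h-6$, the claim follows.
\end{proof}

\subsection{Nodal curves}

Let $Y$ be an irreducible nodal curve and $V_Y=H^0(\omega_Y)$. For a divisor
$D$ on its smooth locus we write $V_Y(-D)=H^0(\omega_Y(-D))$. Following
\cite{chm}, we consider the Gaussian map
$\Lambda^2V_Y\to H^0(\Omega^1_Y\otimes\omega_Y^2)$, with values in K\"ahler
differentials. Let $K(Y)$ be its kernel, and put
$K(Y,D)=K(Y)\cap\Lambda^2V_Y(-D)$. Let $N(Y)\subset\Lambda^3V_Y$ be the space
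of trivectors all of whose contractions lie in $K(Y)$. For smooth $Y$ we have
$N(Y)=\ker\rho$. In a family of nodal curves the sheaf of relative
differentials is flat over the base, so $\dim K(Y,D)$ and $\dim N(Y)$ are upper
semicontinuous.

Suppose that $Y$ is obtained from a curve $Z$ by gluing two smooth points $p$
and $q$. Then $V_Y=V_Z\oplus\CC\eta$, where $\eta$ has simple poles at $p$ and
$q$.

\begin{lem}\label{node}
\begin{enumerate}
\item $K(Y)\cap\Lambda^2V_Z=\{\beta\in K(Z)\mid\beta(p,q)=0\}$.
\item If $\beta+\eta\wedge s\in K(Y)$, with $\beta\in\Lambda^2V_Z$ and
$s\in V_Z$, then $s\in V_Z(-2p-2q)$.
\item If $\tau+\eta\wedge\beta\in N(Y)$, with $\tau\in\Lambda^3V_Z$ and
$\beta\in\Lambda^2V_Z$, then $\beta\in K(Y)\cap\Lambda^2V_Z(-2p-2q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $xy=0$ be a local equation of the node, and trivialize $\omega_Y$. Elements
of $V_Z$ become functions $f=f_1x+f_2y+\cdots$ and $g=g_1x+g_2y+\cdots$. The
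differential $f\,dg-g\,df$ is the sum of a term $a(x)dx+b(y)dy$, which is
detected on $Z$, and of the torsion term $2(f_1g_2-f_2g_1)\,x\,dy$. This gives
(1).

If $s$ vanishes to order $j\leq1$ at $p$ or $q$, then $\Phi(\eta,s)$ has a pole
of order $2-j$ there, while $\Phi(\beta)$ is regular. This gives (2).

In (3), contracting with the residue at $p$ shows that $\beta\in K(Y)$.
Contracting with $V_Z^*$ and using (2) shows that every contraction of $\beta$
lies in $V_Z(-2p-2q)$.
\end{proof}

\begin{prop}\label{small}
For a general curve of genus $8\leq g\leq15$, the map $\rho$ is injective.
\end{prop}

\begin{proof}
For a general curve of genus $8$ or $10$ the map $\Phi$ is injective
(\cite{cm}, \cite{chm}). So $K$ and $N$ vanish in these genera. By Lemma
\ref{node}, if $N(Z)=0$ and $K(Z,2p+2q)=0$, then $N(Y)=0$. This settles $g=9$.
It remains to show that $K(Z,2p+2q)=0$ for a general pointed curve of genus
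$10,\dots,14$.

Let $k(g;i,j)$ be the dimension of $K(Z,ip+jq)$ for a general pointed curve of
genus $g$. Let $Y$ be obtained from such a curve by gluing $p$ to a further
general point, and let a smooth point $p'$ of $Y$ tend to $p$. By the residue
theorem, the limit of $V_Y(-(i+1)p'-jq)$ is contained in $V_Z(-ip-jq)$. Hence
$$k(g+1;i+1,j)\leq k(g;i,j),$$
and the same holds with the roles of $i$ and $j$ interchanged. So
$k(10+i+j;i,j)=0$ for all $i,j\geq0$. In particular $k(g;2,2)=0$ for
$10\leq g\leq14$.
\end{proof}

\begin{prop}\label{large}
For a general curve of genus $g\geq379$ we have $\dim\ker\rho\leq\nu(g)$.
\end{prop}

\begin{proof}
We have $h(9)=379$ and $h(n+1)-h(n)=7(n+2)$. So we can write $g=h+r$ with
$h=h(n)$, $n\geq9$ and $0\leq r<7(n+2)$. Let $Y$ be obtained from the complete
intersection $C$ of section 5.2 by gluing $r$ general pairs $(p_i,q_i)$. It is
enough to bound $\dim N(Y)$.

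Put $D_i=2p_i+2q_i$. Let $V_j\subset V_Y$ be the space of forms with no residue
at the nodes $i>j$, so that $V_0=V$ and $\dim V_j=h+j$. Put
$$N_j=N(Y)\cap\Lambda^3V_j,\qquad K_{i,j}=K(Y)\cap\Lambda^2V_i(-D_j)\quad(i<j).$$
By Lemma \ref{node}(1) and Proposition \ref{ci}(1) and (3),
$$\dim N_0\leq\nu(h)-r(h-6).$$
By Lemma \ref{node}(3), $N_j/N_{j-1}$ embeds in $K_{j-1,j}$.

The space $K_{0,j}$ is cut out in $K(C,D_j)$ by the $r-1$ conditions
$\beta(p_i,q_i)=0$ for $i\neq j$. These are independent, since the pairs are
general points of $C\times C$ and $r-1\leq\kappa(h)$. By Proposition
\ref{ci}(2), $\dim K_{0,j}=\kappa(h)-(r-1)$. For $1\leq i<j$, Lemma
\ref{node}(2) embeds $K_{i,j}/K_{i-1,j}$ in $V_{i-1}(-D_i-D_j)$, which has
dimension $h+i-9$. Using $\kappa(t+1)-\kappa(t)=t-9$, we get
$$\dim K_{j-1,j}\leq\kappa(h)-(r-1)+\sum_{i=1}^{j-1}(h+i-9)
=\kappa(h+j-1)-(r-j).$$
We sum over $j$ and use $\sum_j(r-j)=\sum_j(j-1)$. This gives
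$$\dim N(Y)\leq\nu(h)+\sum_{t=h}^{g-1}\big(\kappa(t)-(t-6)\big)=\nu(g),$$
because $\nu(t+1)-\nu(t)=\kappa(t)-(t-6)$.
\end{proof}

\begin{thm}\label{dims}
Let $C$ be a general curve of genus $g$.
\begin{enumerate}
\item If $8\leq g\leq15$, then
$\dim F_4=\binom{g+3}4+\binom g3-(g-1)(5g-9)$.
\item If $g\geq379$, then $F_4$ is the space of solutions of \eqref{ode} in
$I(4)$, and $\dim F_4=\binom{g+3}4-20(g-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{quartics} and Proposition \ref{small}. In
case (2), Proposition \ref{large} gives $\rk\rho\geq(g-1)(5g-29)$. By Theorem
\ref{quartics}, $\dim F_4\geq\binom{g+3}4-20(g-1)$. By Proposition \ref{upper},
$F_4$ is contained in the space of solutions of \eqref{ode}, which has exactly
this dimension.
\end{proof}

The formula in (1) also reproduces the values $\dim|F_4|=15,40,88$ listed in
\cite{p} for $g=5,6,7$.

\section{Open questions}

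\subsection{The remaining genera}

For a general curve of genus $g\geq18$, Theorem \ref{quartics} and Proposition
\ref{upper} give
$$\rk\rho\leq\min\Big\{\binom g3,\ (g-1)(5g-29)\Big\}.$$
The two terms are $2300$ and $2304$ for $g=25$, and $2600$ and $2525$ for
$g=26$. This suggests that part (1) of Theorem \ref{dims} holds up to genus
$25$ and that part (2) holds from genus $26$ on. We have no proof for
$16\leq g\leq378$. The bound $379$ comes only from our choice of complete
intersections.

\subsection{Special curves}

Theorem \ref{cubics}, Proposition \ref{diff} and the inclusions \eqref{incl}
hold for all nonhyperelliptic curves. So the equality $F_4=d^{-1}(\im\rho)$
holds whenever every quartic singular along $C$ lies in $I(2)^2$. We do not
know whether this is true for all curves of Clifford index at least $3$. The
related vanishing $H^1(\I_C^2(4))=0$ is known for such curves when $g\geq11$
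\cite{abs}.

\end{document}
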